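\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Decoding of Sparse-Graph Codes\\ over Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study low-density parity-check and generator-matrix codes on binary-input symmetric channels whose outputs are quantum states, possibly mixed and noncommuting. For all bounded degree distributions and all such channels of finite output dimension, we prove that the conditional von Neumann entropy per bit converges. The limit is the largest Bethe entropy of a fixed point of quantum density evolution. This determines the noise threshold of parity-check ensembles under the optimal collective measurement, which was recently found for regular ensembles on the pure-state channel and had remained open for mixed states. The main tool is a decoupling theorem, with no dependence on the dimension of the receiver's system, for bits observed through quantum side information.
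\end{abstract}

\section{Introduction}

An ensemble of low-density parity-check (LDPC) codes has one noise threshold under belief propagation and another under optimal decoding \cite{RU}. On classical channels, statistical physics predicts the second from a variational formula for the entropy of the codeword given the output. Rigorous results include the Maxwell construction \cite{MMU,GMU}, interpolation bounds \cite{Mon05,KM}, and the formula for low-density generator-matrix (LDGM) codes \cite{CKPZ,CHL}.

When the receiver holds quantum states, as in optical communication, a joint measurement of all outputs can do better than separate measurements. The same decoding problem arises inside quantum algorithms such as decoded quantum interferometry \cite{Aug}. This raises a basic question: \emph{How much noise can a sparse-graph code tolerate when the receiver may perform any measurement?}

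Most of what is known concerns pure output states. Renes \cite{Ren17} introduced belief propagation with quantum messages, whose performance on LDPC ensembles is analyzed in \cite{MPRP,JNZ,Aug}. The closest result to ours is due to Augustino et al.~\cite{Aug}, who found the optimal threshold of regular ensembles on the binary pure-state channel. That channel is dual to the binary symmetric channel \cite{Ren18}, so its decoding problem reduces to the classical LDGM problem solved in \cite{CKPZ,CHL}. Two questions lie beyond this reduction.
\begin{itemize}
\item \emph{Mixed output states.} In general neither a noisy quantum channel nor its dual is classical. Brandsen, Mandal and Pfister \cite{BMP} computed thresholds of a suboptimal decoder on such channels, and noted that no method was known for computing the threshold of optimal decoding. What is this threshold?
\item \emph{Information above the threshold.} When decoding fails, how much Holevo information about the codeword remains?
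\end{itemize}

We answer both questions for all binary-input symmetric channels with finite-dimensional outputs and all bounded degree distributions.
\begin{itemize}
\item \emph{Sharp decoding threshold.} We give a variational formula for the threshold. Below it, the pretty good measurement has vanishing bit error rate. Above it, every measurement fails to find the codeword with probability tending to one.
\item \emph{Exact formula for the conditional entropy.} The entropy per bit converges to the largest Bethe entropy of a density evolution fixed point. Finite computations give upper and lower bounds that converge to this value.
\end{itemize}

The classical proofs work with the posterior law of the codeword given the output. With quantum outputs there is no posterior law, a known obstacle even for combining two bits \cite{HR}. One can still reveal a few bits to make conditional mutual informations small, as in the pinning lemma \cite{Mon08,CKPZ}. However, the product structure that holds when they vanish \cite{HJPW} is not stable uniformly in the dimension \cite{ILW}, and here the dimension is exponential in the block length. Our main technical contribution is to prove a weaker structure that suffices. We expand the Holevo information in noncommutative moments, and we show that these moments factorize over randomly chosen bits.

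The remaining steps adapt known methods. Comparing an ensemble with a spatially coupled one is due to Giurgiu, Macris and Urbanke \cite{GMU}. They use a convexity property of classical channels, which our factorization replaces. Our treatment of coupled density evolution follows the potential method of \cite{KYMP}. Squeezing an information quantity between message passing bounds is the area argument of \cite{MMU}, which was combined with revealing part of the signal in \cite{DAM,MN}.

\paragraph*{Paper organization}
Section \ref{sec:main} states the results and outlines the proof. Sections \ref{sec:mom}--\ref{sec:chain} carry out its three steps, and Section \ref{sec:proof} combines them. Section \ref{sec:dec} presents the decoupling theorem, and Section \ref{sec:end} lists some remaining questions. The appendices contain the technical proofs.

\section{Decoding Threshold and Asymptotic Conditional Entropy}\label{sec:main}

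\subsection{Model}

Bits take values $\pm1$, logarithms are natural, and $S(A)=-\Tr A\ln A$. A \emph{channel} $u$ maps a bit $s$ to a density matrix $u(s)=\rho_u+s\delta_u$ on a finite-dimensional space. It is \emph{symmetric} if conjugation by some unitary exchanges $u(1)$ and $u(-1)$. Let $\cC$ be the class of symmetric channels. For $u\in\cC$, define
\[
I(u)=S(\rho_u)-S(u(1)),\qquad H(u)=\ln2-I(u),\qquad \sF(u)=\big\|u(1)^{1/2}u(-1)^{1/2}\big\|_1 .
\]
We write $\zero$ for the useless channel and $\one$ for the noiseless one. We call $u$ \emph{degraded} from $u'$ if it is obtained by applying a quantum operation to the output of $u'$.

Take $n$ variable nodes and a set of check nodes, with prescribed degrees in $\{1,\dots,\Delta\}$ and equal degree sums. Their half-edges are called \emph{sockets} and \emph{legs}, respectively, and are matched uniformly at random. We assume that $\Delta$ is fixed and that the empirical degree distributions converge, as $n\to\infty$, to $\Lambda$ for variables and $\Gamma$ for checks. Their means are $\ell$ and $k$.

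Fix $W,W'\in\cC$ and let $X$ be uniform on $\{\pm1\}^n$. Each $X_i$ is sent through $W$. For each check, the product of the bits at its legs is sent through $W'$. Let $B$ be the collection of all outputs, and set
\[
h_n=\frac1n\,\E\,H(X|B),\qquad H(X|B)=S(XB)-S(B),
\]
where the expectation is over the graph. If $W'=\one$, the receiver knows the syndrome of $X$. By symmetry of $W$, this is equivalent to sending a uniform codeword of the LDPC code through $W$. If $W=\zero$, we have an LDGM code on $W'$.

\paragraph{Density evolution}
Following \cite{Ren17}, define
\[
(u\circledast v)(s)=u(s)\otimes v(s),\qquad (u\boxplus v)(s)=\rho_u\otimes\rho_v+s\,\delta_u\otimes\delta_v,\qquad \ip uv=I(u\boxplus v).
\]
A convex combination of channels means their weighted direct sum, so the receiver learns which one was used.

These operations enlarge the output space, so we look for fixed points in a completion. Identify $u$ with the bounded function $v\mapsto\ip uv$ on $\cC$. Let $\cM$ be the closure of these functions in the supremum norm.

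\begin{lem}\label{lem:space}
\textup{(a)} The maps $\circledast$, $\boxplus$ and $\ip\cdot\cdot$ extend to $\cM$, and are Lipschitz and affine in each argument. With $I(x)=\ip x\one$,
\begin{equation}\label{eq:dual}
I(x\circledast y)=I(x)+I(y)-\ip xy .
\end{equation}
\textup{(b)} The set $\cM$ is convex and compact.

\noindent\textup{(c)} There is a closed preorder $\preceq$ on $\cM$ that contains degradation and is preserved by $\circledast$, $\boxplus$ and convex combinations. We have $\zero\preceq x\preceq\one$ for all $x$. If $x\preceq x'$ and $y\preceq y'$, then
\begin{equation}\label{eq:second}
\ip{x'-x}{y'-y}\ge0,\qquad \|x'-x\|=I(x')-I(x).
\end{equation}
In particular, monotone sequences converge.
\end{lem}
\begin{proof}See Section \ref{pf:space}.\end{proof}

The density evolution maps are
\[
\sV(y)=\sum_d\frac{d\Lambda_d}{\ell}\,W\circledast y^{\circledast(d-1)},\qquad
\sC(x)=\sum_d\frac{d\Gamma_d}{k}\,W'\boxplus x^{\boxplus(d-1)} .
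\]
We call $x\in\cM$ a \emph{fixed point} if $x=\sV(\sC(x))$. Put
\[
\Phi(y)=\sum_d\Lambda_d\,H(W\circledast y^{\circledast d}),\qquad
\Psi(x)=\frac\ell k\sum_d\Gamma_d\big[I(W'\boxplus x^{\boxplus d})-I(W')\big].
\]
The \emph{Bethe entropy} of $x$ is
\[
P(x)=\Phi(y)+\ell I(y)+\Psi(x)-\ell\ip xy,\qquad y=\sC(x).
\]
Finally, define
\begin{equation}\label{eq:h}
h(W,W')=\max\{P(x): x\in\cM\text{ is a fixed point}\}.
\end{equation}
Iteration from $\zero$ converges to a fixed point, and the maximum is attained by compactness.

\subsection{Decoding Threshold}

Recall that the pretty good measurement for states $\rho_x$ with priors $p_x$ and average $\rho$ has elements $p_x\rho^{-1/2}\rho_x\rho^{-1/2}$. Error probabilities below are averaged over the graph.

\begin{thm}\label{thm:threshold}
Send a uniform codeword of the LDPC code through $W\in\cC$.
\begin{enumerate}
\item If $h(W,\one)>0$, then the largest probability with which a measurement finds the codeword tends to zero. The smallest bit error rate stays bounded away from zero.
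\item Suppose that $h(W^-,\one)=0$ for some $W^-\in\cC$ that is degraded from $W$ and has $\sF(W^-)>\sF(W)$. Then the bit error rate of the pretty good measurement tends to zero. For regular ensembles with $3\le\ell<k$, so does its block error probability.
\end{enumerate}
\end{thm}
\begin{proof}This is deduced from Theorem \ref{thm:main} in Section \ref{pf:threshold}.\end{proof}

\begin{rem}
Let $W_\theta$ be a family that degrades as $\theta$ grows, with strictly increasing fidelity. Then the optimal threshold is
\[
\theta_*=\sup\{\theta: h(W_\theta,\one)=0\}.
\]
An example is the family of qubit channels in \cite{BMP}, with Bloch vectors $(1-\theta)(\cos\phi,\pm\sin\phi,0)$. Here $\sF^2=1-(1-\theta)^2\sin^2\phi$.
\end{rem}

\subsection{Asymptotic Conditional Entropy}

\begin{thm}\label{thm:main}
For all $W,W'\in\cC$ and all $\Lambda,\Gamma$ supported on $\{1,\dots,\Delta\}$,
\[
\lim_{n\to\infty}h_n=h(W,W').
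\]
\end{thm}

\begin{rem}
The proof also shows that $h(W,W')$ is the supremum of the numbers $h^-$ and the infimum of the numbers $h^+$ in \eqref{eq:bounds}. Each involves the entropies of finitely many explicit matrices. Hence the limit can be computed to any accuracy, although we do not claim that this is efficient.
\end{rem}

\begin{rem}
Suppose that an adversary holds $W(X_i)$ for every $i$ and that the syndrome of $X$ is used as a key. By the chain rule, the entropy of the key given the adversary's system has mean $n[H(W)-h(W,\one)]+o(n)$. The theorem therefore gives the exact leakage rate of sparse linear hashing against quantum side information.
\end{rem}

\subsection{Outline of Proof}

\paragraph{Moment expansion}
We write the information carried by a check as a series of integrals of moments. The moments multiply under $\boxplus$, and all bounds on them are independent of the dimension.

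\paragraph{Comparison with a coupled ensemble}
We split the variables into blocks on a ring and rewire the checks, one at a time, so that each joins nearby blocks. By the decoupling theorem, the expected effect of a check depends only on the moments of single bits. By rotational symmetry these are the same in every block. Hence the rewiring changes the entropy by $o(n)$.

\paragraph{Message passing bounds}
On the ring we apply the chain rule twice. Revealing the blocks in order gives an upper bound on the entropy, and adding the checks in order gives a lower bound. One summation by parts shows that both bounds approach \eqref{eq:h}.

\section{A Moment Expansion of the Holevo Information}\label{sec:mom}

Let $\rho$ be a density matrix, restricted to its support, and let $a$ be an operator with $\|a\|\le1$. For $m\ge1$, $s\in\R^m$ and an operator $Y$, define
\[
M_m(Y;s)=\Tr\big[Y\,b(s_1)\cdots b(s_m)\big],\qquad b(t)=\rho^{\frac1{2m}+it}\,a\,\rho^{\frac1{2m}-it},
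\]
and write $M_m(s)=M_m(1;s)$. Put $\delta=\rho^{1/2}a\rho^{1/2}$. The moments $M^u_m$ of a channel $u$ are those of the pair $(\rho_u,\delta_u)$. Clearly $M^{u\boxplus v}_m=M^u_mM^v_m$. For classical channels they are the usual moments of the posterior mean.

\begin{lem}\label{lem:mom}
\textup{(a)} In the Schatten norm, $\|b(t)\|_m\le1$ and $\|b(t)-b(t')\|_m\le2m|t-t'|$. Thus $M_m(Y;\cdot)$ is bounded by $\|Y\|$ and is $2m\|Y\|$-Lipschitz in each coordinate.

\noindent\textup{(b)} Replacing $a$ by another contraction $a'$ changes $M_m(s)$ by at most $2m\|\rho^{1/2}(a-a')\rho^{1/2}\|_1^{1/m}$.

\noindent\textup{(c)} There are universal Schwartz functions $\kappa_m$ on $\R^m$, $m\ge2$, such that $\Theta_m(Y)=\int\kappa_m(s)M_m(Y;s)\,ds$ satisfies
\[
|\Theta_m(Y)|\le\|Y\|\,\|a\|^m,\qquad |\Theta_m(1)|\le\frac1{m(m-1)},
\]
and the following holds. Let $a$ be Hermitian, and suppose some unitary commutes with $\rho$ and $Y$ and anticommutes with $a$. If $\|a\|<1$ or $Y=1$, then
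\begin{equation}\label{eq:series}
\Tr\big[Y(\rho+\delta)\big(\ln(\rho+\delta)-\ln\rho\big)\big]=\sum_{m\text{ even}}\Theta_m(Y).
\end{equation}
\end{lem}
\begin{proof}See Section \ref{pf:mom}.\end{proof}

In particular, for $u,v\in\cC$,
\begin{equation}\label{eq:pair}
\ip uv=\sum_{m\text{ even}}\int\kappa_mM_m^uM_m^v .
\end{equation}
The next lemma says that there are enough channels to recover moments from such integrals. Call a function on $\R^m$ \emph{invariant} if it is unchanged by cyclic permutations of the coordinates and by adding a common constant to all of them.

\begin{lem}\label{lem:sep}
Let $m$ be even and let $F$ be bounded, continuous and invariant. If $\int\kappa_mFM_m^V=0$ for every $V\in\cC$ with invertible outputs, then $F=0$.
\end{lem}
\begin{proof}See Section \ref{pf:sep}.\end{proof}

\section{Spatial Coupling and Asymptotic Per-Bit Entropy}\label{sec:ring}

Fix integers $2\le w<L$. After discarding $O(1)$ variables, split the variables into $L$ blocks indexed by $\mathbb Z_L$, each with $N$ variables and the same degree sequence. Every leg receives a label in $\mathbb Z_L$, independently for different checks, in one of two ways.
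\begin{itemize}
\item The legs of a \emph{global} check have independent uniform labels.
\item A \emph{local} check has a uniform position $c\in\mathbb Z_L$, and its legs have independent uniform labels in $\{c-w+1,\dots,c\}$.
\end{itemize}
In each block, choose a uniformly random matching of maximum size between its sockets and the legs carrying its label. Delete any check with an unmatched leg. We call this a \emph{block model}. Let $h_n^{w,L}$ be the analogue of $h_n$ when all checks are local.

\begin{thm}\label{thm:ring}
For fixed $w$ and $L$, we have $h_n-h_n^{w,L}\to0$.
\end{thm}
\begin{proof}See Section \ref{pf:ring}. The proof rests on Theorem \ref{thm:dec}.\end{proof}

We shall use two standard consequences of switching \cite{Wor}. First, if one label is changed, the two graphs can be coupled to differ in $O(1)$ checks. Second, by Azuma's inequality, a function of the graph that changes by $O(1)$ when a check is added or removed has variance $O(n)$. The second fact also holds in the original ensemble. Both apply to our entropies, since one output changes $H(X|B)$ by at most $\ln2$ and changes $S(B)$ by at most the logarithm of its dimension.

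\section{Asymptotic Entropy in the Coupled Model}\label{sec:chain}

For sequences $(x_j)$ and $(y_c)$ in $\cM$ indexed by $\mathbb Z$, put
\[
\bar x_c=\frac1w\sum_{i=0}^{w-1}x_{c-i},\qquad \bar y_j=\frac1w\sum_{i=0}^{w-1}y_{j+i}.
\]
Given a boundary value $z\in\cM$ and a cut $\tau\in\{0,1,\dots,\infty\}$, consider
\begin{equation}\label{eq:chain}
x_j=\begin{cases}z,&j\le0,\\ \sV(\bar y_j),&j\ge1,\end{cases}
\qquad\qquad
y_c=\begin{cases}\sC(\bar x_c),&c\le\tau,\\ \zero,&c>\tau.\end{cases}
\end{equation}
Let $x^t(z,\tau)$ be the result of $t$ iterations started from $x_j=\zero$ for $j\ge1$. Let $y^t(z,\tau)$ be computed from it by the second equation. For $z=\one$, all iterates are finite-dimensional channels. Define
\begin{equation}\label{eq:bounds}
\begin{aligned}
h^+(w,t)&=\Phi\big(\bar y_1^{\,t}(\one,\infty)\big),\\
h^-(w,L,t)&=\frac1L\sum_{\tau=0}^{L-w-1}\Big[H(W)+\Psi\big(\bar x^{\,t}_{\tau+1}(\one,\tau)\big)\Big]-\frac{w\ell\ln2}{Lk}.
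\end{aligned}
\end{equation}

\begin{lem}\label{lem:bounds}
For all $w,L,t$,
\[
h^-(w,L,t)\le\liminf_nh_n^{w,L}\le\limsup_nh_n^{w,L}\le h^+(w,t)+\frac{w\ln2}L .
\]
\end{lem}
\begin{proof}See Section \ref{pf:bounds}.\end{proof}

\begin{lem}\label{lem:cons}
There is a constant $C$, depending only on $\Delta$, such that
\[
\lim_{t\to\infty}h^+(w,t)\le h(W,W')+\frac Cw,\qquad
\lim_{t\to\infty}h^-(w,L,t)\ge h(W,W')-\frac Cw-\frac{Cw}L .
\]
\end{lem}
\begin{proof}See Section \ref{pf:cons}.\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Theorem \ref{thm:ring}, the bounds of Lemma \ref{lem:bounds} hold for $h_n$. Letting $t\to\infty$ and applying Lemma \ref{lem:cons}, we obtain
\[
h(W,W')-\frac Cw-\frac{Cw}L\le\liminf_nh_n\le\limsup_nh_n\le h(W,W')+\frac Cw+\frac{w\ln 2}L .
\]
Now let $L\to\infty$ and then $w\to\infty$. \qed

\section{Decoupling with Quantum Side Information}\label{sec:dec}

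\subsection{Diluted Systems and Probes}

In this section $w$, $L$ and $\eta>0$ are fixed, and $W,W'$ have invertible outputs. A \emph{diluted system} is a block model with two changes. At least a fraction $\eta$ of the checks is removed before the matching. Also, each bit is revealed independently with probability $p$, and the revealed bits are included in $B$. Each remaining check may be local or global.

Outside an event of exponentially small probability, every block has $\Omega(n)$ unmatched sockets. We ignore this event, as all quantities involved are polynomially bounded. A \emph{probe} in a given block is an extra leg attached to a uniformly random unmatched socket of that block. Different probes use different sockets. For a list $\sigma$ of probes, let $X_\sigma$ be the product of their bits. If $\rho_X$ is the state of $B$ given $X$, put
\[
\rho=\E_X\rho_X,\qquad \delta_\sigma=\E_X[X_\sigma\rho_X]=\rho^{1/2}a_\sigma\rho^{1/2}.
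\]
Then $\|a_\sigma\|\le1$, and we write $M_m^\sigma$ for the corresponding moments. The symbol $\E$ averages over the graph, the revealed set and the probes.

We need $p$ to be a value at which revealing a few more bits has little effect. We measure this with the quadratic forms used in \cite{JR} to study equality in strong subadditivity. For $r>0$, let
\begin{equation}\label{eq:q}
q_r(\rho,\delta)=\max_Z\big\{2\operatorname{Re}\Tr Z^*\delta-\Tr Z^*\rho Z-r\Tr Z^*Z\rho\big\}.
\end{equation}
A maximizer solves $\rho Z+rZ\rho=\delta$. In an eigenbasis of $\rho$, with eigenvalues $\lambda_u$,
\[
q_r=\sum_{u,v}\frac{|\delta_{uv}|^2}{\lambda_u+r\lambda_v}\le\frac{M_2(0)}{2\sqrt r}\le\frac1{2\sqrt r}.
\]
Adjoining a register to $B$ cannot decrease $q_r$, because $Z\otimes1$ is admissible. Enumerate the positive rationals as $r_1,r_2,\dots$ and set
\[
\cJ(p)=\sum_\sigma\E\Big[I(X_\sigma;B)+\sum_i2^{-i}\sqrt{r_i}\;q_{r_i}(\rho,\delta_\sigma)\Big].
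\]
The outer sum runs over all choices of blocks for a list of at most $\Delta$ probes. The function $\cJ$ is nondecreasing and bounded uniformly in $n$. A sequence of diluted systems, with $p=p_n$, is \emph{stable} if
\begin{equation}\label{eq:stable}
\cJ(p_n+\Delta n^{-1/4})-\cJ(p_n)\to0 .
\end{equation}

\begin{thm}\label{thm:dec}
Along a stable sequence, let $\sigma=(j_1,\dots,j_d)$ be a list of $d\le\Delta$ probes in prescribed blocks. For every even $m$ and every $s\in\R^m$,
\[
\E M_m^\sigma(s)-\prod_{i=1}^d\E M_m^{j_i}(s)\to0 .
\]
\end{thm}
\begin{proof}See Section \ref{pf:dec}. The proof combines the three lemmas below.\end{proof}

\subsection{Commutation and Self-Averaging}

Following \cite{DMTL}, call a Hermitian operator $O$ on several registers \emph{$c$-Lipschitz} if, for each register, $O$ is within $c$ in norm of a Hermitian operator acting trivially on that register. The first lemma is a variance bound of the kind proved in \cite{DMRF}.

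\begin{lem}\label{lem:var}
Let $\Xi=\E_X\bigotimes_e\omega_e(X)$ be a state on $O(n)$ registers, where $X$ consists of at most $n$ independent bits, each affecting at most $\Delta+1$ factors. Every $c$-Lipschitz operator has variance $O(c^2n)$ in $\Xi$. If all $\omega_e(X)\ge c_0>0$, then $\ln\Xi$ is $\ln(1/c_0)$-Lipschitz.
\end{lem}
\begin{proof}See Section \ref{pf:var}.\end{proof}

For a function $g$ on $\R$, let $g[a]$ have entries $g(\ln\lambda_u-\ln\lambda_v)\,a_{uv}$ in an eigenbasis of $\rho$. Let $\cW$ be the space of functions $g(\omega)=\int\check g(t)e^{i\omega t}dt$ with norm $\|g\|_\cW=\|\check g\|_{L^1}$. For such $g$,
\begin{equation}\label{eq:smear}
g[a]=\int\check g(t)\,\rho^{it}a\rho^{-it}\,dt,\qquad \|g[a]\|\le\|g\|_\cW\|a\|.
\end{equation}
The Gaussian $\gamma_K(\omega)=e^{-\omega^2/(2K^2)}$ has norm one. For sequences of random operators, write $A\approx A'$ if $\E\|\rho^{1/2}(A-A')\rho^{1/2}\|_1\to0$.

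In the next two lemmas the sequence is stable, $\sigma$ is a list of fewer than $\Delta$ probes, and $j$ is one more probe.

\begin{lem}\label{lem:comm}
For all $g,\tilde g\in\cW$, we have $g[a_\sigma]\,\tilde g[a_j]\approx\tilde g[a_j]\,g[a_\sigma]$. Moreover,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\E\big\|\delta_{\sigma j}-\rho^{1/2}\gamma_K[a_\sigma]\gamma_K[a_j]\rho^{1/2}\big\|_1=0 .
\]
\end{lem}
\begin{proof}See Section \ref{pf:comm}.\end{proof}

\begin{lem}\label{lem:self}
Fix $V\in\cC$ with invertible outputs, and put
\[
\Xi_1=\rho\otimes\rho_V+\delta_j\otimes\delta_V,\qquad \cL=\ln\Xi_1-\ln(\rho\otimes\rho_V).
\]
Let $Y$ be an operator on $B$, bounded uniformly in $n$, that depends only on the graph, the revealed set and $\sigma$. Then
\[
\E\Tr[Y\Xi_1\cL]-\E\Tr[Y\rho]\;\E\Tr[\Xi_1\cL]\to0 .
\]
\end{lem}
\begin{proof}See Section \ref{pf:self}.\end{proof}

\section{Concluding Remarks}\label{sec:end}

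We have determined the asymptotic conditional entropy of sparse-graph codes on binary-input symmetric quantum channels, and with it the optimal LDPC threshold. The channels in \eqref{eq:bounds} grow very quickly with $t$. It would be useful to have a compressed representation with controlled error, for which the compactness of $\cM$ is a first step.

We have not treated larger input alphabets or the error probability exactly at the threshold. Nor do our results provide an efficient decoder. Even on trees, the decoder of \cite{BMP} is suboptimal for mixed states.

\appendix

\section{Proof of Results in Section \ref{sec:main}}

\subsection{Proof of Lemma \ref{lem:space}}\label{pf:space}

(a) Let $\omega=\rho_u\otimes\rho_v+\delta_u\otimes\delta_v$. This is an output of $u\boxplus v$, and it is also the average output of $u\circledast v$. Hence $\ip uv=S(\rho_u)+S(\rho_v)-S(\omega)$ is the mutual information between the outputs of $u$ and $v$ on a common uniform input. Identity \eqref{eq:dual} on $\cC$ follows. For $e\in\cC$, associativity gives
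\[
\ip{u\boxplus e}v=\ip u{e\boxplus v},\qquad
\ip{u\circledast e}v=\ip u{e\circledast v}+\ip ev-\ip ue .
\]
The second identity comes from expanding $I(u\circledast e\circledast v)$ in two ways. Thus $\boxplus$ and $\circledast$ are Lipschitz in each argument, with constants $1$ and $2$. They distribute over direct sums, and $I$ is affine on direct sums. Everything extends to $\cM$ by continuity.

(b) Convexity is clear. By Lemma \ref{lem:mom}(a) and the Arzel\`a--Ascoli theorem, any sequence in $\cC$ has a subsequence along which all moments converge locally uniformly. The $m$-th term of \eqref{eq:pair} is at most $1/(m(m-1))$ in absolute value, and $\kappa_m$ is integrable. Hence the subsequence is Cauchy.

(c) Let $u,v$ be degraded from $u',v'$. By Stinespring's theorem, we may write the outputs of $u',v'$ as $A_1E_1$ and $A_2E_2$, where $A_1,A_2$ are the outputs of $u,v$. On a common input, strong subadditivity gives
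\[
\ip{u'-u}{v'-v}=I(E_1;E_2|A_1A_2)\ge0 .
\]
Let $\preceq$ be the smallest closed preorder containing degradation. For a fixed degraded pair $(v,v')$, the pairs $(x,x')$ with $\ip{x'-x}{v'-v}\ge0$ form a closed preorder containing degradation. They therefore include all pairs $x\preceq x'$. Repeating this in the second argument proves the inequality in \eqref{eq:second}.

The same reasoning applies to the pairs with $x\circledast e\preceq x'\circledast e$ for a fixed $e\in\cC$, and closedness extends the conclusion to $e\in\cM$. The operation $\boxplus$ and convex combinations are treated identically. Closedness also gives $\zero\preceq x\preceq\one$. Finally, taking $(y,y')=(\zero,v)$ and $(v,\one)$ gives $0\le\ip{x'-x}v\le I(x')-I(x)$, with equality on the right for $v=\one$. \qed

\subsection{Proof of Theorem \ref{thm:threshold}}\label{pf:threshold}

We use the equivalent model with uniform $X$ and $W'=\one$.

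\emph{Part 1.} Let $h=h(W,\one)>0$. The claim about bit errors follows from Theorem \ref{thm:main}, data processing and Fano's inequality. By the variance bound in Section \ref{sec:ring}, $H(X|B)/n\to h$ in probability.

Fix a graph. Let $\rho_x$ be the state of $B$ given $X=x$, and let $\rho$ be its average. Obtain $\rho^\eta$ from $\rho$ by replacing each of its $n'=O(n)$ registers by the maximally mixed state, independently with probability $\eta$. By Lemma \ref{lem:var}, $O=-\ln\rho^\eta$ has variance $O_\eta(n)$ in $\rho$. Since $\rho^\eta\ge(1-\eta)^{n'}\rho$, we have $\Tr\rho O\le S(\rho)+O(\eta n)$. Thus the spectral projection $\Pi$ onto $\{O\le\Tr\rho O+\eta n\}$ satisfies
\[
\Tr\rho\Pi\to1,\qquad \Tr\Pi\le e^{S(B)+O(\eta n)} .
\]
Each $\rho_x$ is a product state whose spectrum does not depend on $x$. By the law of large numbers, its part $\rho'_x$ with eigenvalues at most $e^{-S(B|X)+\eta n}$ has trace $1-o(1)$. For any measurement $\{E_x\}$, the gentle measurement lemma now bounds the success probability by
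\[
2^{-n}\sum_x\Tr[E_x\Pi\rho_x'\Pi]+o(1)\le2^{-n}e^{-S(B|X)+\eta n}\Tr\Pi+o(1)\le e^{-H(X|B)+O(\eta n)}+o(1).
\]
The estimates are uniform over graphs. Take $\eta$ small.

\emph{Part 2.} Write the output of $W$ at bit $i$ as $A_iE_i$, where $A_i$ is the output of $W^-$. Let $B^-$ consist of all $A_i$ and the syndrome. Let $B_{\sim i}$ be $B$ without $A_iE_i$, and put $\epsilon_i=I(X_i;E_i|A_iB_{\sim i})$. Given $X_i$, the system $A_iE_i$ is independent of everything else. The chain rule and strong subadditivity therefore give
\[
H(X|B^-)\ge\sum_iI(X;E_i|B^-E_1\cdots E_{i-1})\ge\sum_i\epsilon_i .
\]
By Theorem \ref{thm:main}, $\E\sum_i\epsilon_i=o(n)$.

The Fawzi--Renner theorem \cite{FR} gives an operation on $A_iB_{\sim i}$ that recovers the state of $X_iA_iE_iB_{\sim i}$ from that of $X_iA_iB_{\sim i}$ with fidelity at least $e^{-\epsilon_i/2}$. Let $f_i$ be the fidelity between the states of $B_{\sim i}$ given $X_i=1$ and $X_i=-1$. Fidelity is multiplicative and cannot decrease under an operation, and its arccosine is a metric. Hence
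\[
\sF(W^-)f_i\le\sF(W)f_i+O(\sqrt{\epsilon_i}),
\]
so $f_i=O(\sqrt{\epsilon_i})$. The optimal error probability for bit $i$ is at most $f_i/2$.

The $i$-th marginal of the pretty good measurement for $X$ is the pretty good measurement for $X_i$. Its error probability is at most twice the optimum \cite{BK}, which proves the claim about bit errors. The measurement always returns a word with the correct syndrome. Regular codes with $3\le\ell<k$ have minimum distance $\Omega(n)$ with probability tending to one \cite{RU}. Markov's inequality then gives the claim about block errors. \qed

\section{Proof of Results in Section \ref{sec:mom}}

\subsection{Proof of Lemma \ref{lem:mom}}\label{pf:mom}

By H\"older's inequality, $\|\rho^{1/(2m)+\zeta}a\rho^{1/(2m)-\zeta}\|_m\le1$ when $|\operatorname{Re}\zeta|\le1/(2m)$. Cauchy's estimate gives (a). The three-lines theorem for Schatten norms, applied to $\zeta\mapsto\rho^{\zeta/2}A\rho^{\zeta/2}$, gives
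\[
\|\rho^{1/(2m)}A\rho^{1/(2m)}\|_m\le\|A\|^{1-1/m}\,\|\rho^{1/2}A\rho^{1/2}\|_1^{1/m}.
\]
Taking $A=a-a'$ and replacing one factor at a time proves (b).

For (c), put $R=(\rho+r)^{-1}$. We first construct $\kappa_m$ so that
\begin{equation}\label{eq:theta}
\Theta_m(Y)=\int_0^\infty r\Tr\big[YR(\delta R)^m\big]\,dr .
\end{equation}
Expand in an eigenbasis of $\rho$ and consider the coefficient of $Y_{u_mu_0}a_{u_0u_1}\cdots a_{u_{m-1}u_m}$. Write $\lambda_l$ for the eigenvalue at $u_l$, and set
\[
\omega_l=\ln(\lambda_{l-1}/\lambda_l),\qquad \bar\lambda=\prod_{l=1}^m(\lambda_{l-1}\lambda_l)^{1/(2m)} .
\]
The coefficient in $M_m(Y;s)$ is $\bar\lambda e^{is\cdot\omega}$. After the substitution $r=e^v$, the coefficient on the right of \eqref{eq:theta} is $\bar\lambda\hat\kappa_m(\omega)$, where
\[
\hat\kappa_m(\omega)=\int_\R\prod_{l=0}^mf_l(\ln\lambda_l-v)\,dv,\qquad f_l(v)=\frac{e^{\beta_lv}}{1+e^v}.
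\]
Here $\beta_0=\beta_m=\frac12-\frac1{2m}$, and $\beta_l=1-\frac1m$ otherwise. All $\beta_l$ lie in $(0,1)$. Hence $\hat\kappa_m$ is positive and decays exponentially, together with all its derivatives. Define $\kappa_m$ by $\hat\kappa_m(\omega)=\int\kappa_m(s)e^{is\cdot\omega}ds$. This proves \eqref{eq:theta}.

Let $A_r=R^{1/2}\delta R^{1/2}=(\rho R)^{1/2}a(\rho R)^{1/2}$. By H\"older's inequality,
\[
\int_0^\infty\|A_r^m\|_1\,dr\le\|a\|^m\int_0^\infty\Tr(\rho R)^m\,dr=\frac{\|a\|^m}{m-1}.
\]
Since $R(\delta R)^m=R^{1/2}A_r^mR^{1/2}$ and $\|rR\|\le1$, this bounds $\Theta_m(Y)$. Integration by parts gives $\Theta_m(1)=\frac1m\int_0^\infty\Tr A_r^m\,dr$, which yields the second bound.

Finally, let $\|a\|<1$. Insert the Neumann series for $(\rho+\delta+r)^{-1}$ into
\[
x\ln x=\int_0^\infty\Big(\frac x{1+r}-1+\frac r{x+r}\Big)dr .
\]
The left side of \eqref{eq:series} becomes a term linear in $\delta$ plus $\sum_{m\ge2}(-1)^m\Theta_m(Y)$. Conjugation by the given unitary shows that the terms of odd degree vanish. For $Y=1$, the identity extends to $\|a\|=1$ by continuity and dominated convergence. \qed

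\subsection{Proof of Lemma \ref{lem:sep}}\label{pf:sep}

Take $\rho_V=\operatorname{diag}(\mu_0,\dots,\mu_{m-1})>0$ and
\[
a_V=\sum_{l=1}^m\big(\xi_l\,|l-1\rangle\langle l|+\bar\xi_l\,|l\rangle\langle l-1|\big),
\]
with indices modulo $m$ and small complex $\xi_l$. The outputs are invertible. Since $m$ is even, $\operatorname{diag}((-1)^l)$ shows that $V$ is symmetric.

The moment $M^V_m(s)$ is a polynomial in $\xi$ and $\bar\xi$. Its coefficient of $\xi_1\cdots\xi_m$ is a positive multiple of the sum of $e^{is\cdot\omega}$ over the cyclic shifts of the vector $\omega_l=\ln(\mu_{l-1}/\mu_l)$. Every $\omega$ with zero sum arises in this way. Let $\kappa^\circ$ be the cyclic average of $\kappa_m$. By the cyclic invariance of $F$,
\[
\int\kappa^\circ(s)F(s)e^{is\cdot\omega}\,ds=0\qquad\text{whenever }\textstyle\sum_l\omega_l=0 .
\]
Put $\bar\kappa(s)=\int_\R\kappa^\circ(s_1+t,\dots,s_m+t)\,dt$. On $\R^m$ modulo the diagonal, $\bar\kappa F$ is integrable and has zero Fourier transform, so it vanishes.

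Up to a positive factor, $\bar\kappa$ is the Fourier transform of the cyclic average of $\hat\kappa_m$ restricted to $\sum_l\omega_l=0$. That function is positive and decays exponentially. Hence $\bar\kappa$ is real analytic and $\bar\kappa(0)>0$. It is therefore nonzero almost everywhere, and $F=0$. \qed

\section{Proof of Theorem \ref{thm:ring}}\label{pf:ring}

First compare the original ensemble with the block model in which all checks are global. In the original ensemble, label each leg by the block that it joins. In both models the labels are uniformly arranged given their counts, and the matchings are uniform given the labels. The counts differ by $O(\sqrt n)$ in expectation. By switching, the expected entropies differ by $O(\sqrt n)$.

It remains to compare the all-global and all-local block models. We make three changes to both.
\begin{enumerate}
\item Remove a fraction $\eta$ of the checks. This changes $\E H(X|B)$ by $O(\eta n)$.
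\item Replace each output by the maximally mixed state with probability $\eta$. The new channels are symmetric and have invertible outputs. Telling the receiver which outputs were replaced shows that the entropy changes by $O(n\eta\ln(1/\eta))$.
\item Reveal each bit with a probability $p_n\le n^{-1/8}$, to be chosen. The change is $o(n)$.
\end{enumerate}
Since $\eta$ is arbitrary, it suffices to compare the modified models.

Turn the checks from global to local one at a time. At step $i$, let $\cJ_i$ belong to the diluted system obtained by omitting check $i$. The average of the $\cJ_i$ is bounded and nondecreasing. By the pigeonhole principle, it satisfies \eqref{eq:stable} for some $p_n\le n^{-1/8}$. By Markov's inequality, \eqref{eq:stable} then holds uniformly over all but $o(n)$ steps. Each exceptional step changes the expected entropy by $O(1)$. It is enough to show that the change is $o(1)$ along any sequence of the other steps.

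Given their labels, the legs of check $i$ form a list $\sigma$ of probes. With probability $1-o(1)$ they meet distinct variables, so $X_\sigma$ is uniform. The output $A$ of the check then lowers the entropy by
\begin{equation}\label{eq:gain}
I(X;A|B)=I(W')-I(A;B).
\end{equation}
The state of $BA$ is $\rho\otimes\rho_{W'}+\delta_\sigma\otimes\delta_{W'}$. By Lemma \ref{lem:mom}(c),
\[
I(A;B)=\sum_{m\text{ even}}\int\kappa_mM_m^\sigma M_m^{W'} .
\]
The law of the diluted system is invariant under rotation of $\mathbb Z_L$. Thus $\E M_m^j$ is the same for a single probe in any block. By Theorem \ref{thm:dec}, changing the labels changes $\E M_m^\sigma(s)$ by $o(1)$. Dominated convergence, first in $s$ and then in $m$, gives the same conclusion for the expectation of \eqref{eq:gain}. There are only finitely many choices of labels, so a local and a global check have the same expected effect up to $o(1)$. \qed

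\section{Proof of Results in Section \ref{sec:chain}}

\subsection{Proof of Lemma \ref{lem:bounds}}\label{pf:bounds}

In the all-local model, the expected number of unmatched sockets and legs is $O(\sqrt n)$. By the usual exploration argument \cite{RU}, a neighborhood of fixed depth converges in law to a tree with size-biased degrees away from the root. From a variable at $j$, each further edge leads to a check whose position is uniform in $\{j,\dots,j+w-1\}$. From a check at $c$, each further edge leads to a block uniform in $\{c-w+1,\dots,c\}$. We record positions as integers by adding the offsets along the tree.

The bits are independent, so the joint state of the outputs in a subtree depends only on that subtree. We regard its shape as part of the output. Disjoint subtrees then combine by $\circledast$ at a variable and by $\boxplus$ at a check. A revealed bit contributes $\one$, and an omitted check contributes $\zero$. This is the iteration of \eqref{eq:chain} with $z=\one$.

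\emph{Upper bound.} Expand $H(X|B)$ by the chain rule over consecutive blocks. Bound the term of a block by the sum of the conditional entropies of its bits. Apart from the first $w$ blocks, each block has its $w$ predecessors revealed. Give such a block the position $1$. For each of its bits, discard everything except the tree of depth $t$, stopped at positions $j\le0$. By strong subadditivity, this can only increase the conditional entropy. The average of the result over the block converges to $\Phi(\bar y_1^{\,t}(\one,\infty))\ge0$. The first $w$ blocks contribute at most $wN\ln2$.

\emph{Lower bound.} Number the blocks $1-w,\dots,L-w$ and reveal those with $j\le0$. This can only lower the entropy. Without check outputs, the entropy is $(L-w)NH(W)$. Now add the check outputs at positions $1,\dots,L-w$ in this order. Each position has $(1+o(1))N\ell/k$ checks on average.

A check at position $\tau+1$ lowers the entropy by \eqref{eq:gain}, with $B$ the information already present. By data processing, we overestimate this decrease if we keep in $B$ only the trees of depth $t$ below its legs that use checks at positions $1,\dots,\tau$. For a check of degree $d$, the expected decrease is therefore at most
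\[
I(W')-I\big(W'\boxplus\bar x_{\tau+1}^{\,t}(\one,\tau)^{\boxplus d}\big)+o(1).
\]
The whole position lowers the expected entropy by at most $-N\Psi(\bar x^{\,t}_{\tau+1}(\one,\tau))+o(n)$. Each check at the remaining $w$ positions lowers it by at most $\ln2$. Summing gives $h^-$. \qed

\subsection{Proof of Lemma \ref{lem:cons}}\label{pf:cons}

Let $z$ be $\one$ or a fixed point, so that $\sV(\sC(z))\preceq z$. By induction, the iterates of \eqref{eq:chain} are nondecreasing in $t$ and in $z$, are nonincreasing in the position, and satisfy $x_j^t\preceq z$. By Lemma \ref{lem:space}, they converge to a solution $(x_j,y_j)$ that is nonincreasing in $j$.

Put $\tilde\Phi=\Phi+\ell I$. On line segments in $\cM$, the functions $\tilde\Phi$ and $\Psi$ are polynomials. By \eqref{eq:dual} and the definitions, their derivatives at $y$ and $x$ are $\ell\ip{\sV(y)}\cdot$ and $\ell\ip\cdot{\sC(x)}$. Define
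\[
Q_j=\tilde\Phi(\bar y_{j+1})+\Psi(\bar x_j)-\frac\ell w\sum_{i=0}^{w-1}\ip{x_{j-i}}{y_{j+w-i}} .
\]
Since $\bar y_{j+1}-\bar y_j=(y_{j+w}-y_j)/w$ and $\bar x_j-\bar x_{j-1}=(x_j-x_{j-w})/w$, we have $Q_j-Q_{j-1}=\alpha_j+\beta_j$, where
\begin{align*}
\alpha_j&=\tilde\Phi(\bar y_{j+1})-\tilde\Phi(\bar y_j)-\ell\ip{x_j}{\bar y_{j+1}-\bar y_j},\\
\beta_j&=\Psi(\bar x_j)-\Psi(\bar x_{j-1})-\ell\ip{\bar x_j-\bar x_{j-1}}{y_j}.
\end{align*}
The maps $\sV$ and $\sC$ are Lipschitz, with constants depending only on $\Delta$. Integrating the derivatives along segments gives
\begin{align*}
\alpha_j&=\ell\ip{\sV(\bar y_j)-x_j}{\bar y_{j+1}-\bar y_j}+O\big(w^{-2}\|y_j-y_{j+w}\|\big),\\
\beta_j&=\ell\ip{\bar x_j-\bar x_{j-1}}{\sC(\bar x_j)-y_j}+O\big(w^{-2}\|x_{j-w}-x_j\|\big).
\end{align*}
By \eqref{eq:second}, each family of norms sums over $j$ to at most $w\ln2$. The errors therefore total $O(1/w)$. The main term of $\alpha_j$ vanishes for $j\ge1$, and that of $\beta_j$ vanishes for $j\le\tau$.

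\emph{The case $z=\one$, $\tau=\infty$.} As $j\to\infty$, $x_j$ converges to a fixed point $x_\infty$, so $Q_{+\infty}=P(x_\infty)$. Far to the left, $x_j=\one$ and $y_j=W'$, so $Q_{-\infty}=\Phi(W')$. For $j\le0$ we have exactly $\alpha_j=\Phi(\bar y_{j+1})-\Phi(\bar y_j)$, and these terms sum to $\Phi(\bar y_1)-\Phi(W')$. Summing over all $j$ gives
\[
\Phi(\bar y_1)=P(x_\infty)+O(1/w)\le h(W,W')+O(1/w).
\]
This is the first claim.

\emph{The case where $z$ attains \eqref{eq:h} and $\tau<\infty$.} Here $Q_{-\infty}=P(z)$. Far to the right, $y_j=\zero$ and $x_j=W$, so $Q_{+\infty}=H(W)+\Psi(W)$. Also $\sum_{j>\tau}\beta_j=\Psi(W)-\Psi(\bar x_\tau)$ exactly. For $j\le0$ we have $\sV(\bar y_j)\preceq z=x_j$ and $\bar y_{j+1}\preceq\bar y_j$. The main term of $\alpha_j$ is then nonnegative by \eqref{eq:second}. Summing over $j$ gives
\[
H(W)+\Psi(\bar x_\tau)\ge P(z)-O(1/w).
\]
We may replace $\bar x_\tau$ by $\bar x_{\tau+1}$, as they are within $O(1/w)$. Since $\Psi$ is nondecreasing, changing the boundary value from $z$ to $\one$ preserves the inequality. Summing over $\tau$ proves the second claim. \qed

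\section{Proof of Results in Section \ref{sec:dec}}

We first record how stability is used. Fix the graph and a list $\sigma$ of at most $\Delta$ probes, and consider up to $\nu=\lfloor n^{2/3}\rfloor$ further probes. Mark each remaining unmatched socket independently with probability $n^{-1/4}$. With probability $1-o(1)$, the further probes can be drawn from the marked sockets. The variables with a marked socket lie in a set that contains each variable independently with probability $\Delta n^{-1/4}$. Hence \eqref{eq:stable} implies:
\begin{quote}
$(\ast)$ Adjoining the bits of the further probes to $B$ increases $\E I(X_\sigma;B)$ by $o(1)$, and increases $\E q_r(\rho,\delta_\sigma)$ by $o(1)$ for each rational $r>0$.
\end{quote}

\subsection{Proof of Lemma \ref{lem:var}}\label{pf:var}

Fix $X$ and purify each factor, obtaining a product vector $\psi=\bigotimes_e\psi_e$. Let $\Pi_e$ project onto $\psi_e$, and let $O_e$ be the approximant of $O$ that acts trivially on register $e$. We have $1-|\psi\rangle\langle\psi|\le\sum_e(1-\Pi_e)$ and $(1-\Pi_e)O_e\psi=0$. The variance given $X$ is therefore at most
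\[
\sum_e\|(1-\Pi_e)(O-O_e)\psi\|^2=O(c^2n).
\]
Flipping one bit changes the mean given $X$ by at most $2c(\Delta+1)$. By the Efron--Stein inequality, this mean also has variance $O(c^2n)$. The law of total variance proves the first claim.

For the second, note that $c_0\,(1\otimes\Tr_e\Xi)\le\Xi\le1\otimes\Tr_e\Xi$, and that the logarithm is operator monotone. \qed

\subsection{Proof of Lemma \ref{lem:comm}}\label{pf:comm}

Let $Z_r$ solve $\rho Z_r+rZ_r\rho=\delta_\sigma$. Adjoining $X_j$ to $B$ replaces $(\rho,\delta_\sigma)$ by
\[
\tilde\rho=\bigoplus_{x=\pm1}\frac{\rho+x\delta_j}2,\qquad \tilde\delta=\bigoplus_{x=\pm1}\frac{\delta_\sigma+x\delta_{\sigma j}}2 .
\]
Let $\tilde Z$ be a maximizer in \eqref{eq:q} for this pair, and put $A=\tilde Z-Z_r\oplus Z_r$. Completing the square shows that $q_r$ increases by $\epsilon=\Tr A^*\tilde\rho A+r\Tr A^*A\tilde\rho$. Moreover,
\[
\tilde\rho A+rA\tilde\rho=\bigoplus_{x=\pm1}\frac x2\big(\delta_{\sigma j}-\delta_jZ_r-rZ_r\delta_j\big).
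\]
By Cauchy--Schwarz, the left side has trace norm at most $(1+\sqrt r)\sqrt\epsilon$. Thus $(\ast)$ gives, for rational $r$,
\begin{equation}\label{eq:linear}
\E\|\delta_{\sigma j}-\delta_jZ_r-rZ_r\delta_j\|_1\to0 .
\end{equation}

Let $\theta_r(\omega)=e^\omega/(e^\omega+r)$. Computing entries gives
\[
\rho^{1/2}Z_r\rho^{-1/2}=\theta_r[a_\sigma],\qquad r\rho^{-1/2}Z_r\rho^{1/2}=(1-\theta_r)[a_\sigma].
\]
So \eqref{eq:linear} reads $a_{\sigma j}\approx a_j\,\theta_r[a_\sigma]+(1-\theta_r)[a_\sigma]\,a_j$. The left side does not depend on $r$. Subtracting the case $r=1$, we find that
\begin{equation}\label{eq:comm}
a_j\,g[a_\sigma]\approx g[a_\sigma]\,a_j
\end{equation}
for $g=\theta_r-\theta_1=-\int_0^{\ln r}\theta_1'(\cdot-v)\,dv$.

By \eqref{eq:smear}, the functions satisfying \eqref{eq:comm} form a closed subspace of $\cW$. Translation is continuous on $\cW$, so this subspace contains every translate of $\theta_1'$. The inverse Fourier transforms of these translates are $e^{-ivt}\,t/(2\sinh\pi t)$. A bounded function that annihilates all of them is zero, by uniqueness of the Fourier transform. By the Hahn--Banach theorem, \eqref{eq:comm} holds for every $g\in\cW$.

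Apply this to $e^{-i\omega t}g(\omega)$, conjugate by $\rho^{it}$, and integrate against the inverse Fourier transform of $\tilde g$. Dominated convergence proves the first claim.

For the second, write $A^\circ=\gamma_K[A]$. Lemma \ref{lem:mom}(a) with $m=1$ gives $\|\delta_j-\delta_j^\circ\|_1\le2/K$. Also $Z_1=g_1[a_\sigma]$, where $g_1(\omega)=1/(2\cosh(\omega/2))$ has $\|g_1\|_\cW=1/2$. Hence $\|Z_1-Z_1^\circ\|\le\|g_1(1-\gamma_K)\|_\cW$, which tends to zero as $K\to\infty$. In \eqref{eq:linear} with $r=1$ we may therefore replace $\delta_j$ and $Z_1$ by $\delta_j^\circ$ and $Z_1^\circ$. The added error vanishes as $K\to\infty$, uniformly in $n$. Finally,
\[
\rho^{-1/2}\big(\delta_j^\circ Z_1^\circ+Z_1^\circ\delta_j^\circ\big)\rho^{-1/2}
=a_j^\circ\,(\theta_1\gamma_K)[a_\sigma]+((1-\theta_1)\gamma_K)[a_\sigma]\,a_j^\circ\approx a_\sigma^\circ a_j^\circ
\]
by the first claim. \qed

\subsection{Proof of Lemma \ref{lem:self}}\label{pf:self}

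Take $\nu$ probes outside $\sigma$ in the block of $j$, the first being $j$, and send their bits through $V$. Let $\Xi_l$ be the state of $B$ and the first $l$ outputs $V_1,\dots,V_l$. Put $J=\E\Tr[\Xi_1\cL]=\E I(B;V_1)$. By operator monotonicity, $\|\cL\|$ is bounded by a constant depending on $V$.

Fix $\epsilon\in\mathbb C$ with $|\epsilon|\,\|Y\|\le1/2$, and set
\[
T=1+\epsilon Y,\qquad \Xi_l^T=T\Xi_lT^*,\qquad \mu=\Tr T\rho T^* .
\]
We bound $\E[S(\Xi_1^T)-S(\Xi_0^T)]$ from both sides.

\emph{Step 1: the tilt barely changes the entropy.} The state $\Xi_l$ is a direct sum over the values of the revealed bits. Since the channels are symmetric, the summands are unitarily equivalent. Applying Lemma \ref{lem:var} to one of them shows that $\ln\Xi_l$ has variance $O(n)$ in $\Xi_l$.

Let $\lambda_u$ and $\lambda'_u$ be the ordered eigenvalues of $\Xi_l$ and $\Xi_l^T$. The singular values of $T$ lie in $[1/2,3/2]$, so $\lambda_u/4\le\lambda'_u\le9\lambda_u/4$. Also $\sum_u\lambda_u'=\mu$. By Cauchy--Schwarz,
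\[
S(\Xi_l^T)=-\sum_u\lambda'_u\ln\lambda_u+O(1)=\mu S(\Xi_l)+O(\sqrt n).
\]
The probes act as checks of degree one, and each revealed bit changes the entropy by at most $\ln 2$. So $S(\Xi_l)$ has variance $O(n)$ over the graph, the probes and the revealed set. Hence
\begin{equation}\label{eq:tilt}
\E S(\Xi_l^T)=\E\mu\;\E S(\Xi_l)+O(\sqrt n).
\end{equation}

\emph{Step 2: the lower bound.} The $\nu$ probes are exchangeable given everything on which $T$ depends. By strong subadditivity, $\E S(\Xi_l^T)$ and $\E S(\Xi_l)$ are concave in $l$. By data processing and $(\ast)$ for the list $(j)$, we have $\E I(V_1;V_2\cdots V_\nu|B)\to0$. Thus every increment of $\E S(\Xi_l)$ equals $S(\rho_V)-J+o(1)$. Since $\nu\gg\sqrt n$, \eqref{eq:tilt} gives
\[
\E[S(\Xi_1^T)-S(\Xi_0^T)]\ge\frac1\nu\,\E[S(\Xi_\nu^T)-S(\Xi_0^T)]=\E\mu\,\big(S(\rho_V)-J\big)+o(1).
\]

\emph{Step 3: the upper bound.} Relative entropy is monotone under the partial trace, so $D(\Xi_1^T\|\Xi_1)\ge D(\Xi_0^T\|\rho)$. By symmetry, $\Tr\delta_V\ln\rho_V=0$. Therefore
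\[
S(\Xi_1^T)-S(\Xi_0^T)\le-\Tr\big[\Xi_1^T(\ln\Xi_1-\ln\rho\otimes 1)\big]=\mu S(\rho_V)-\Tr[\Xi_1^T\cL].
\]

Together, the two bounds give $\E\Tr[T\Xi_1T^*(\cL-J)]\le o(1)$. The left side vanishes at $\epsilon=0$. Expanding it, we get
\[
2\operatorname{Re}\big(\epsilon\,\E\Tr[Y\Xi_1(\cL-J)]\big)\le O(|\epsilon|^2)+o(1).
\]
Let $n\to\infty$, and then let $\epsilon\to0$ along each of the four half-axes. \qed

\subsection{Proof of Theorem \ref{thm:dec}}\label{pf:dec}

By induction on $d$, it suffices to show that $\E M_m^{\sigma j}(s)-\E M_m^\sigma(s)\,\E M_m^j(s)\to0$.

For $a\in\{a_\sigma,a_j\}$ and $\zeta\in\mathbb C$, put $a^K(\zeta)=\rho^\zeta\gamma_K[a]\rho^{-\zeta}$. This equals $g[a]$ for $g(\omega)=e^{\zeta\omega}\gamma_K(\omega)$, so its norm is at most $\exp(K^2(\operatorname{Re}\zeta)^2/2)$. Moving $\rho^{1/2}$ past such an operator only shifts $\zeta$ by $1/2$. Hence multiplication by it, on either side, preserves $\approx$. Also $A\approx A'$ implies $\E\Tr[(A-A')\rho]\to0$.

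By Lemma \ref{lem:comm}, we may thus exchange adjacent $\sigma$-factors and $j$-factors in any fixed product under $\E\Tr[\,\cdot\,\rho]$, at a cost $o(1)$. Writing $\zeta_l=(2l-1)/(2m)+is_l$, the moment $M_m(Y;s)$ of $\gamma_K[a]$ equals
\begin{equation}\label{eq:word}
\Tr\big[Y\,a^K(\zeta_1)\cdots a^K(\zeta_m)\,\rho\big].
\end{equation}
By \eqref{eq:smear}, this is also the moment of $a$ convolved in $s$ with a Gaussian of variance $K^{-2}$ in each coordinate.

\emph{Step 1: a covariance vanishes.} Let $Y$ be a product of finitely many factors $a_\sigma^K(\zeta)$ with fixed parameters. We claim that, for every even $m$ and every $s$,
\begin{equation}\label{eq:cov}
F_{n,m}(s):=\E M_m^j(Y;s)-\E\Tr[Y\rho]\;\E M_m^j(s)\to0 .
\end{equation}
By Lemma \ref{lem:mom}(a), any subsequence has a further subsequence along which every $F_{n,m}$ converges locally uniformly to some $F_m$. We must show that $F_m=0$.

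Apply \eqref{eq:series} to $(\rho\otimes\rho_V,\delta_j\otimes\delta_V)$ and $Y\otimes1$, using the symmetry of $V$. Lemma \ref{lem:self} then gives
\[
\sum_{m\text{ even}}\int\kappa_mF_mM_m^V=0
\]
for every $V\in\cC$ with invertible outputs. Passage to the limit is justified because the $m$-th term is $O(\|a_V\|^m)$. Replacing $\delta_V$ by $\xi\delta_V$, with $0<\xi<1$, multiplies that term by $\xi^m$. So each term vanishes. By Lemma \ref{lem:sep}, it remains to show that $F_m$ is invariant.

Fix $K'$ and consider the entire functions
\[
G_n(\zeta_1,\dots,\zeta_m)=\E\Tr\big[Ya_j^{K'}(\zeta_1)\cdots a_j^{K'}(\zeta_m)\rho\big].
\]
They are uniformly bounded wherever the real parts of the arguments are bounded. By Montel's theorem, a subsequence converges to an entire function $G$ with the same bounds. Use $a_j^{K'}(\zeta_m)\rho=\rho\,a_j^{K'}(\zeta_m-1)$, take this factor around the trace, and commute it past $Y$. This gives
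\begin{equation}\label{eq:kms}
G(\zeta_1,\dots,\zeta_m)=G(\zeta_m-1,\zeta_1,\dots,\zeta_{m-1}).
\end{equation}
Applying \eqref{eq:kms} $m$ times shows that $v\mapsto G(\zeta_1+v,\dots,\zeta_m+v)$ has period one. It is bounded on the strip $0\le\operatorname{Re}v\le1$, so it is constant by Liouville's theorem.

Now put $\zeta_l=(2l-1)/(2m)+is_l$. Imaginary $v$ gives invariance under common shifts of $s$. Taking $v=1/m$ on the right of \eqref{eq:kms} gives cyclic invariance. The same argument applies with $1$ in place of $Y$. By \eqref{eq:word}, the Gaussian convolution of $F_m$ is invariant. Letting $K'\to\infty$ shows that $F_m$ is invariant, and \eqref{eq:cov} follows.

\emph{Step 2: factorization.} Fix $m$, $s$ and $K$, and let
\[
A_\sigma=a_\sigma^K(\zeta_1)\cdots a_\sigma^K(\zeta_m),\qquad A_j=a_j^K(\zeta_1)\cdots a_j^K(\zeta_m).
\]
Write $e_{n,K}$ for any error with $\lim_K\limsup_n|e_{n,K}|=0$. By Lemmas \ref{lem:comm} and \ref{lem:mom}(b), we may replace $a_{\sigma j}$ by the contraction $\gamma_K[a_\sigma]\gamma_K[a_j]$ at such a cost. Reordering the factors gives
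\[
\E M_m^{\sigma j}(s)=\E\Tr\Big[\prod_{l=1}^m\big(a_\sigma^K(\zeta_l)a_j^K(\zeta_l)\big)\rho\Big]+e_{n,K}=\E\Tr[A_\sigma A_j\rho]+e_{n,K}.
\]
Apply \eqref{eq:cov} with $Y=A_\sigma$ held fixed, and convolve with the Gaussian. By \eqref{eq:word},
\[
\E\Tr[A_\sigma A_j\rho]=\E\Tr[A_\sigma\rho]\;\E\Tr[A_j\rho]+o(1).
\]
By Lemma \ref{lem:mom}(a), the two factors on the right are within $O(1/K)$ of $\E M_m^\sigma(s)$ and $\E M_m^j(s)$. Let $n\to\infty$ and then $K\to\infty$. \qed

\end{document}
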